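\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]

\def\shape{\epsilon}
\def\R{{\mathbb R}}
\def\P{{\mathcal P}}
\def\Q{{\mathcal Q}}
\def\htop{h_{top}}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title{A short proof that isentropes of polynomial maps need not be locally connected}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bruin and van Strien showed that, for a dense set of $h\in[0,\log(b-1)]$, the $b$-modal polynomials of entropy $h$ form a set which is not locally connected. We give a short proof for every $b\ge3$, using only classical interval dynamics. It rests on a continuous function of the polynomial which takes countably many values on the level set. We also prove, without numerical input, their result that entropy need not be monotone in one critical value.
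\end{abstract}

\section{Introduction and Statement of Results.}

The topological entropy of a continuous piecewise monotone interval map can be read off from the total variation of its iterates. By a theorem of Misiurewicz \& Szlenk \cite{MSz},
\begin{equation}\label{eq:var}
\htop(f)=\max\Big\{0,\ \lim_{n\to\infty}\frac1n\log\Var(f^n)\Big\}.
\end{equation}
It is much harder to see how this number varies in a family of polynomials. Fix $\shape\in\{-1,1\}$. Let $\P^b_\shape$ be the space of polynomials $f\colon[-1,1]\to[-1,1]$ of degree $b+1$ with $f(-1)=\shape$, $f(1)\in\{-1,1\}$ and critical points $-1<c_1<\dots<c_b<1$. Write $v_i=f(c_i)$. The \emph{isentropes} are the sets
$$
L_h=\{f\in\P^b_\shape:\htop(f)=h\}.
$$
Milnor conjectured that they are connected. For $b=1$ this is the monotonicity of entropy in the quadratic family, see \cite{MT}. Milnor \& Tresser \cite{MTr} settled the case $b=2$, and Bruin \& van Strien \cite{BS} the general case. Kozlovski \cite{Ko} later found a shorter proof based on maps of constant slope.

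In \cite{BSi}, Bruin \& van Strien showed that two natural strengthenings of the conjecture fail.

\begin{theorem}[Non-monotonicity]\label{thm:nm}
For every $b\ge2$ one can fix the critical values $v_2,\dots,v_b$ so that the entropy of $f\in\P^b_\shape$ is a non-monotone function of $v_1$.
\end{theorem}

\begin{theorem}[Non-local connectivity]\label{thm:nlc}
For every $b\ge3$, the values $h$ for which $L_h\subset\P^b_\shape$ is not locally connected are dense in $[0,\log(b-1)]$.
\end{theorem}

Our main purpose is to give a simpler proof of Theorem~\ref{thm:nlc}. In \cite{BSi} it is stated for $b\ge4$, and the argument is written out for the model case $b=3$. That argument uses a transversality theorem to obtain a curve of degenerate polynomials, locates a saddle-node on it, and studies the unfoldings of a perturbed map. It draws on \cite{BS} for partial conjugacy classes and for the strict increase of entropy. None of this is needed here.

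We start from a piecewise linear map $T$ with $b-2$ periodic turning points, insert a small fold at a periodic point $x_n$, and realize the result by a polynomial $g_n$. Each $g_n$ has the entropy of $T$. For suitable $x_n$ the folds do not shrink, so the $g_n$ accumulate at some $g\in\P^b_\shape$. Near $g$, the position of the fold in a constant slope coordinate is a continuous function $\theta$ of the polynomial. On the isentrope $\theta$ takes only countably many values, so it is constant on connected subsets. But $\theta(g_n)\ne\theta(g)$.

The coordinate is built in Section~\ref{sec:fold}, and the maps $g_n$ in Section~\ref{sec:nlc}. Section~\ref{sec:nm} proves Theorem~\ref{thm:nm} and is not used afterwards.

The geometric idea is that of \cite{BSi}: two adjacent critical points pass through a narrow gate with bounded derivative, and raise the entropy unless they are trapped. Related combs were found by Friedman \& Tresser \cite{FT} for circle maps and, following Lavaurs, by Epstein \& Yampolsky \cite{EY} for cubic polynomials. What is different here is the countability argument, and the construction of $g$ as a limit of critically periodic maps. The method does not reach $b=2$ or $h>\log(b-1)$.

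\subsection{Piecewise linear models and classical tools}

A \emph{pattern} is a map $\sigma$ of $\{0,\dots,m\}$ into itself with $\sigma(\{0,m\})\subset\{0,m\}$ and $\sigma(i-1)\ne\sigma(i)$ for all $i$. We always take $\sigma(0)=0$ if $\shape=-1$, and $\sigma(0)=m$ if $\shape=1$. An index $0<i<m$ is \emph{interior}, and it is \emph{turning} if $\sigma$ has a local extremum there.

A continuous self-map $f$ of $[-1,1]$ \emph{carries} $\sigma$ on $P=\{-1=p_0<\dots<p_m=1\}$ if $f(p_i)=p_{\sigma(i)}$ for all $i$. The intervals $I_i=[p_{i-1},p_i]$ are the \emph{edges}. We do not require $f$ to be monotone on them. If $f$ is affine on each edge, it is a \emph{linear model} of $\sigma$. Put $A_{ij}=1$ if $I_j$ lies between $p_{\sigma(i-1)}$ and $p_{\sigma(i)}$, and $A_{ij}=0$ otherwise. In the first case we say that $I_i$ \emph{covers} $I_j$, and then $f(I_i)\supset I_j$. The \emph{entropy of $\sigma$} is the logarithm of the spectral radius of $A$.

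Besides \eqref{eq:var} and Perron--Frobenius theory \cite[Ch.~XIII]{Ga}, the proof of Theorem~\ref{thm:nlc} uses four standard facts.

\begin{enumerate}[label=(F\arabic*),leftmargin=1.2cm,itemsep=0.2ex]
\item Put $v_0=\shape$ and $v_{b+1}=(-1)^{b+1}\shape$. If $v_1,\dots,v_b\in[-1,1]$ and the differences $v_i-v_{i-1}$ are non-zero and alternate in sign, then exactly one $f\in\P^b_\shape$ has these critical values \cite[Theorem 3.2]{MTr}. It depends smoothly on them. (The derivative $\dot f\mapsto(\dot f(c_i))_i$ is invertible, since $\dot f(\pm1)=0$ and $\deg\dot f\le b+1$.)
\item A map which carries $\sigma$ and is monotone on each edge has the entropy of $\sigma$. The entropy of any continuous interval map is the supremum of the entropies of the piecewise linear interpolations of its periodic orbits. See \cite[\S4.4]{ALM} and \cite{BC}.
\item Entropy is continuous on $\P^b_\shape$, see \cite{MT} and \cite[\S4]{MTr}.
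\item A map $f\in\P^b_\shape$ has no wandering interval: if the iterates of a non-degenerate interval are pairwise disjoint, then its points are asymptotic to a periodic orbit \cite[Ch.~IV]{MS}.
\end{enumerate}

The polynomials of degree at most $b+1$ which map $[-1,1]$ into itself form a compact set $\Q$. Fix $M\ge2$ such that $|f'|,|f''|\le M$ on $[-1,1]$ for all $f\in\Q$. Then for every interval $J$,
\begin{equation}\label{eq:M}
|f(J)|\le M|J|,\qquad\text{and}\quad |f(J)|\le M|J|^2\ \text{ if $f'$ has a zero in $J$.}
\end{equation}

The next lemma is a known case of Thurston's realization theorem, see \cite{BMS}. We include a proof by the fixed point method of \cite[\S II.4]{MS}.

\begin{lemma}\label{lem:real}
Suppose that $\sigma$ has $b\ge1$ turning indices and that the orbit of each interior index contains one. Then some $f\in\P^b_\shape$ carries $\sigma$, with its critical points at the turning indices. In particular $f$ is monotone on each edge.
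\end{lemma}

\begin{proof}
Let $t_1<\dots<t_b$ be the turning indices. Given $x=(-1=x_0<\dots<x_m=1)$, let $f\in\P^b_\shape$ have critical values $x_{\sigma(t_k)}$. Taking preimages lap by lap gives a unique $x'=(-1=x'_0<\dots<x'_m=1)$ with $x'_{t_k}=c_k$ and $f(x'_i)=x_{\sigma(i)}$. We need a fixed point of the continuous map $x\mapsto x'$.

Let $r_i\le m$ be the least $r\ge0$ for which $\sigma^r(i-1)$ or $\sigma^r(i)$ is turning. The inequalities $x_i-x_{i-1}\ge M^{-m-1-r_i}$ define a non-empty compact convex set $X$. Let $x\in X$. If $r_i>0$, then edge $i$ covers an edge $j$ with $r_j<r_i$, and \eqref{eq:M} gives $M(x'_i-x'_{i-1})\ge M^{-m-r_i}$. If $r_i=0$, it gives $M(x'_i-x'_{i-1})^2\ge M^{-2m-1}$. Thus $x'\in X$, and Brouwer's theorem applies.
\end{proof}

\section{Non-monotonicity in one critical value}\label{sec:nm}

As in \cite{BSi}, we keep $c_1$ in an attracting basin and put $v_2$ near the boundary. The proof given there concerns cubics and uses numerical estimates. We replace these by two identities, \eqref{eq:mult} and \eqref{eq:psi}.

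\begin{proof}[Proof of Theorem~\ref{thm:nm}]
Lemma~\ref{lem:real} gives $f_*\in\P^b_\shape$ with $v_j=(-1)^j\shape$ for $j\ge2$ and
$$
f_*(c_1)=c_1\ \text{ if }\shape=1,\qquad c_b<v_1<1\text{ and }f_*(v_1)=c_1\ \text{ if }\shape=-1.
$$
Two laps of $f_*$ form a horseshoe (the second and third if $\shape=1$, the first two if $\shape=-1$), so $\htop(f_*)=\log s_*\ge\log2$. Let $f_{t,\eta}$ be obtained from $f_*$ by moving $v_1$ a distance $t$ towards $-\shape$, and $v_2$ a distance $\eta$ away from $\shape$.

\medskip\noindent
{\bf Step 1. The multiplier at the boundary.}
For $f=f_{t,0}$, the polynomial $\dot f=\partial f/\partial t$ vanishes at $\pm1,c_2,\dots,c_b$ and equals $-\shape$ at $c_1$. Hence
$$
\dot f(x)=\kappa\,\frac{(x^2-1)f'(x)}{x-c_1},\qquad \kappa=\frac{\shape}{(1-c_1^2)f''(c_1)}>0 .
$$
Differentiating at $x=\pm1$ gives
\begin{equation}\label{eq:mult}
\frac{\partial}{\partial t}\log|f'(\pm1)|=\frac{2\kappa}{1\mp c_1}>0 .
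\end{equation}
The point $\shape$ is fixed by $f^2$, and by \eqref{eq:mult} the number $\mu(t)=|Df_{t,0}^2(\shape)|^{1/2}$ is strictly increasing in $t$.

\medskip\noindent
{\bf Step 2. An equation for the entropy.}
Let $t,\eta$ be small, $f=f_{t,\eta}$ and $\htop(f)=\log s>0$. By Milnor \& Thurston \cite{MT}, a continuous non-decreasing surjection $\pi\colon[-1,1]\to[0,1]$ semi-conjugates $f$ to a piecewise linear map of slope $\pm s$. So $|\pi(f(J))|=s|\pi(J)|$ whenever $f$ is monotone on $J$. Put $\delta_1=|\pi(v_1)-\pi(-\shape)|$ and $\delta_2=|\pi(v_2)-\pi(\shape)|$. Summing over the laps gives $s=b+1-2\delta_1-2\delta_2$, and the first lap alone gives $s\pi(c_1)=1-\delta_1$.

A fixed interval around $c_1(f_*)$ is attracted to a cycle of $f$. A map of slope $\pm s$ has only countably many points asymptotic to a given cycle, so $\pi$ is constant on that interval. If $\shape=1$, it follows that $\delta_1=\pi(c_1)$. If $\shape=-1$, it follows that $\pi(f(v_1))=\pi(c_1)$. Applying $f$ to $[v_1,1]$, we then find that $s\delta_1$ equals $\pi(c_1)$ if $f(1)=-1$, and $1-\pi(c_1)$ if $f(1)=1$. In all cases $\delta_1=1/(s^a+1)$, where $a\in\{1,2\}$ depends only on $b$ and $\shape$. Therefore
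\begin{equation}\label{eq:psi}
s+\frac{2}{s^a+1}=b+1-2\delta_2 .
\end{equation}
The left side is strictly increasing for $s\ge1$. In particular $s\le s_*<b+1$, and $s=s_*$ when $\eta=0$.

\medskip\noindent
{\bf Step 3. The size of \boldmath$\delta_2$\unboldmath.}
Fix a small $t$ and let $\eta\downarrow0$, so that $s\to s_*$. Let $J_0$ be the interval between $v_2$ and $\shape$. Each $J_k=f^k(J_0)$ has an endpoint at $\pm1$. Let $n$ be the first time that $J_n$ contains an outer lap.

On an outer lap $|f'|$ increases towards the boundary, so for $k<n$ the ratio $|J_{k+1}|/|J_k|$ is at least the mean of $|f'|$ on the lap containing $J_k$. Under $f_*$, each outer lap along the orbit of $\shape$ is mapped onto an interval strictly containing the next one. Hence $|J_{k+2}|\ge\gamma|J_k|$ for $k+2\le n$, with a uniform $\gamma>1$. So $n$ is finite, and only boundedly many of $J_0,\dots,J_n$ exceed any given length. When $J_k$ is short, $|J_{k+2}|/|J_k|$ is close to $\mu(t)^2$. Since $|J_0|=\eta$ and $|J_n|$ is bounded below, we get $\mu(t)>1$ and $n\log\mu(t)\sim\log(1/\eta)$.

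Next, $s^n\delta_2=|\pi(J_n)|\le1$. This quantity is also bounded below, because the $\pi$-image of an outer lap has length at least $(1-\max\{\delta_1,\delta_2\})/s$. Consequently
$$
\lim_{\eta\downarrow0}\frac{\log\delta_2}{\log\eta}=\frac{\log s_*}{\log\mu(t)} .
$$
Fix a small $t>0$. By Step 1, for small $\eta>0$ the map $f_{t,\eta}$ has a larger $\delta_2$ than $f_{0,\eta}$. So \eqref{eq:psi} gives $\htop(f_{t,\eta})<\htop(f_{0,\eta})\le\log s_*$. But when $v_1$ reaches $-\shape$, the entropy is close to $\log(b+1)>\log s_*$, by (F3).
\end{proof}

\section{Two lemmas on folds and entropy}\label{sec:fold}

Fix a pattern $\sigma$ of entropy $\log s>0$. Consider the graph with an arrow $i\to j$ whenever $A_{ij}=1$. Among its strongly connected components of spectral radius $s$, choose one, $G$, which cannot be reached from any of the others. Let $G'\supset G$ be the set of vertices from which $G$ can be reached.

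The restriction of $A$ to $G'$ has an eigenvector $w\ge0$ with eigenvalue $s$. Extended by zero, it satisfies $Aw=sw$. It cannot vanish on all of $G$, since $A$ has spectral radius less than $s$ on $G'\setminus G$. Fix $\nu\in G$ with $w_\nu>0$. Then from every $j$ with $w_j>0$ there is a path of positive length to $\nu$.

Put $y_i=w_1+\dots+w_i$. The equation $Aw=sw$ says that $|y_{\sigma(i)}-y_{\sigma(i-1)}|=s(y_i-y_{i-1})$. So there are affine maps $a_i\colon\R\to\R$ of slope $\pm s$ with
$$
a_i(y_{i-1})=y_{\sigma(i-1)},\qquad a_i(y_i)=y_{\sigma(i)} .
$$
These are the branches of Parry's constant slope model \cite{Pa}. We relate every map carrying $\sigma$ to this model by the usual contraction argument for semi-conjugacies (compare \cite{Fr}). The resulting coordinate need not be monotone, but it depends continuously on the map.

\begin{lemma}\label{lem:coord}
For each $f$ carrying $\sigma$ on a set $P$ there is a function $\lambda_f\colon[-1,1]\to\R$ such that $\lambda_f(x)$ is continuous in $(f,P,x)$, and
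\begin{equation}\label{eq:lambda}
\lambda_f(p_i)=y_i,\qquad \lambda_f\circ f=a_i\circ\lambda_f\ \text{ on }I_i .
\end{equation}
It has the following properties.
\begin{enumerate}[label=(\alph*),itemsep=0ex]
\item If $\tilde f$ also carries $\sigma$, and for every $k\ge0$ the points $f^k(x)$ and $\tilde f^k(\tilde x)$ lie in edges with the same index, then $\lambda_f(x)=\lambda_{\tilde f}(\tilde x)$.
\item If $\lambda_f$ is constant on an interval $J$, then it is constant on $f(J)$.
\item If $\lambda_f$ is not constant on an interval $J$, then $f^k(J)\supset I_\nu$ for some $k\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the bounded continuous functions of $(f,P,x)$ which equal $y_i$ at $x=p_i$ for all $i$, with the uniform topology on the maps $f$. Such functions exist, by linear interpolation, and they form a complete space in the supremum metric. Replacing $\lambda_f$ by $a_i^{-1}\circ\lambda_f\circ f$ on each $I_i$ maps this space into itself, because adjacent formulas both give $y_i$ at $p_i$. It contracts distances by $1/s$. The fixed point satisfies \eqref{eq:lambda}.

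In (a), the difference of the two values is multiplied by $\pm s$ at each step and stays bounded, so it is zero. In (b), $\lambda_f$ is continuous and takes finitely many values on the interval $f(J)$.

For (c), it suffices to show that some $J_k=f^k(J)$ contains an edge $I_j$ with $w_j>0$. Suppose that none does. As long as $J_k$ misses $P$, the length of $\lambda_f(J_k)$ is multiplied by $s$ at each step. So, after replacing $J$ by an iterate, we may assume that $J$ meets $P$. Then every $J_k$ meets $P$, and by our supposition $\lambda_f$ takes a single value $z_k$ on $J_k\cap P$. Each $x\in J_k$ shares an edge with a point of $J_k\cap P$, whence
$$
|\lambda_f(f(x))-z_{k+1}|=s\,|\lambda_f(x)-z_k| .
$$
Iterating a point $x\in J$ with $\lambda_f(x)\ne z_0$ contradicts the boundedness of $\lambda_f$.
\end{proof}

\begin{definition}
Let $f$ carry $\sigma$. A \emph{fold} of $f$ is an interval $K=[c,c']$ in the interior of $I_\nu$ such that $\big(f(c')-f(c)\big)\big(f(p_\nu)-f(p_{\nu-1})\big)<0$.
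\end{definition}

\begin{lemma}\label{lem:count}
There is a countable set $Y\subset\R$ with the following property. If $f\in\P^b_\shape$ carries $\sigma$, has entropy $\log s$ and has a fold $K$, then $\lambda_f$ is constant on $K$, with value in $Y$.
\end{lemma}

\begin{proof}
Suppose that $\lambda_f$ is not constant on $K=[c,c']$. Then $f^r(K)\supset I_\nu$ for some $r\ge1$, by (c). Write $\Var_k(X)=\int_X|Df^k|$, so that $\Var_{k+1}(X)\ge\Var_k(f(X))$. Let $u_k$ be the vector $(\Var_k(I_i))_{i\in G}$, let $e_\nu$ be the unit vector at $\nu$, and let $B$ be the restriction of $A$ to $G$.

Since $K$ is a fold, the images of $[p_{\nu-1},c]$ and $[c',p_\nu]$ together already contain every point between $f(p_{\nu-1})$ and $f(p_\nu)$. Hence $u_{k+1}\ge Bu_k+\Var_{k+1}(K)e_\nu$. As $\Var_{k+r}(K)\ge\Var_k(I_\nu)$, we obtain
$$
u_{k+r}\ge(B^r+E)\,u_k ,
$$
where $E$ has entry $1$ at $(\nu,\nu)$ and zeros elsewhere. Because $B$ is irreducible, $B^r$ is a direct sum of irreducible matrices of spectral radius $s^r$. Adding $E$ strictly increases the spectral radius of one of them. Since $u_0>0$, formula \eqref{eq:var} gives $\htop(f)>\log s$, a contradiction.

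By (b), $\lambda_f$ therefore has a constant value $\theta_k$ on each $f^k(K)$. We claim that $\theta_j=\theta_k$ for some $j<k$. This is clear if two iterates of $K$ meet. Otherwise (F4) gives a periodic point $z$ with $|f^k(c)-f^k(z)|\to0$. For all large $k$ these two points share an edge, so $\theta_k=\lambda_f(f^k(z))$ by (a), and the claim follows.

By \eqref{eq:lambda}, $\theta_0$ thus solves an equation $a(y)=\tilde a(y)$, where $a$ and $\tilde a$ are compositions of different numbers of the maps $a_i$. There are countably many such equations. Each has exactly one solution, since the two slopes differ. Let $Y$ be the set of these solutions.
\end{proof}

\section{Isentropes that are not locally connected}\label{sec:nlc}

\begin{definition}
A pattern is \emph{periodic} if each interior index lies on a cycle which contains a turning index.
\end{definition}

\begin{theorem}\label{thm:pattern}
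Let $b\ge3$, and let $h>0$ be the entropy of a periodic pattern with $b-2$ turning indices. Then $L_h\subset\P^b_\shape$ is not locally connected.
\end{theorem}

If a pattern maps interior indices to interior indices, then no inner edge covers an outer edge $I_1$ or $I_m$, and each outer edge covers exactly one outer edge. So the outer edges carry no entropy. In particular, for a periodic pattern the edge $I_\nu$ of Section~\ref{sec:fold} is an inner edge.

Let $T$ be a linear model of a periodic pattern $\sigma$ on $P$. Let $x\notin P$ be a periodic point of $T$. Its orbit $O$ is disjoint from $P$. Replace each $z\in O$ by two nearby points, bounding a \emph{short edge}. Map the pair at $z$ onto the pair at $T(z)$, with the orientation of $T$ at $z$ if $z\ne x$, and with the opposite orientation if $z=x$. Together with $T|_P$ this defines a pattern $\sigma_x$.

\begin{lemma}\label{lem:twist}
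The pattern $\sigma_x$ is periodic, has two more turning indices than $\sigma$, and has the same entropy.
\end{lemma}

\begin{proof}
The new turning points are the two points at $x$. The new points are permuted, and each of their cycles passes through one of these two. The short edges are permuted as well, and the remaining edges cover one another exactly as the edges of $P\cup O$ do under $T$. So the matrix of $\sigma_x$ is block triangular. One diagonal block is a permutation matrix, and by (F2) the other has spectral radius $e^{\htop(T)}$.
\end{proof}

\subsection{Construction of the maps \boldmath$g_n$ and $g$\unboldmath}

Let $\sigma$ be as in Theorem~\ref{thm:pattern}, with entropy $h=\log s$ and a linear model $T$ on $P$. We use the notation of Section~\ref{sec:fold} for this $\sigma$.

\medskip\noindent
{\bf Step 1. Periodic points of the linear model.}
Since $s>1$, the graph has three distinct loops of equal length at $\nu$. So some iterate of $T$ maps each of three subintervals of $I_\nu$, with disjoint interiors, affinely onto $I_\nu$. The middle one contains a repelling periodic point $q\notin P$, and every neighbourhood of $q$ has an iterate containing $I_\nu$. As $w_\nu>0$, Lemma~\ref{lem:coord}(b) shows that $\lambda_T$ is not constant near $q$. Assume that it is non-constant on every right neighbourhood of $q$; otherwise exchange left and right below.

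Let $N\ge1$ be minimal such that $T^N$ fixes $q$ and is increasing near $q$. Choose $V=[q,q']\subset I_\nu$ so short that
\begin{equation}\label{eq:V}
T^j(V)\cap P=\emptyset\quad(0\le j<N),\qquad T^j(V)\cap V\subset\{q\}\quad(0<j<N).
\end{equation}
Then $T^N$ is affine on $V$, with slope greater than $1$. Choose a compact interval $V'\subset V$ on which $\lambda_T$ is non-constant and omits the value $\lambda_T(q)$. By Lemma~\ref{lem:coord}(c), $T^k(V')\supset V$ for some $k\ge1$. So for each $n$ the interval $(T^N|_V)^{-n}(V')$ contains a fixed point $x_n$ of $T^{nN+k}$. We have
\begin{equation}\label{eq:order}
q<x_n<T^N(x_n)<\dots<T^{nN}(x_n)\le q' .
\end{equation}
By \eqref{eq:lambda}, $|\lambda_T(x_n)-\lambda_T(q)|=s^{-nN}|\lambda_T(T^{nN}(x_n))-\lambda_T(q)|$. Since $T^{nN}(x_n)\in V'$,
\begin{equation}\label{eq:differ}
\lambda_T(x_n)\ne\lambda_T(q)\quad\text{and}\quad\lambda_T(x_n)\to\lambda_T(q).
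\end{equation}

\medskip\noindent
{\bf Step 2. The polynomials \boldmath$g_n$\unboldmath.}
Apply Lemma~\ref{lem:real} to $\sigma_{x_n}$ to obtain $g_n\in\P^b_\shape$. By Lemma~\ref{lem:twist} and (F2), $g_n\in L_h$. Forgetting the doubled orbit, we see that $g_n$ also carries $\sigma$, on a set $P_n$.

Let $K_n$ be the short edge of $g_n$ corresponding to $x_n$. It is a fold, and its endpoints are the two critical points outside $P_n$. Its iterate $K_n^j=g_n^j(K_n)$ is the short edge corresponding to $T^j(x_n)$. Hence $K_n^{nN+k}=K_n$, and by Lemma~\ref{lem:coord}(a),
\begin{equation}\label{eq:value}
\lambda_{g_n}=\lambda_T(x_n)\quad\text{on }K_n .
\end{equation}
Pass to a subsequence along which $g_n\to g\in\Q$, the points of $P_n$ converge, and $K_n\to[c,c']$.

\medskip\noindent
{\bf Step 3. The pattern persists near \boldmath$g$\unboldmath.}
Suppose that $g^R(p)=p$ and $Dg^R(p)=0$. Then $p$ has a closed neighbourhood $Z$ in $[-1,1]$ which $f^R$ contracts into itself for all $f\in\Q$ near $g$. Thus
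\begin{itemize}
\item[$(*)$] $Z$ contains exactly one periodic point of $f$. This point depends continuously on $f$ and attracts all of $Z$ under $f^R$.
\end{itemize}
Since $\sigma$ is periodic, $(*)$ applies to the limit $p$ of each interior point of $P_n$. The other interior points of $P_n$ and the endpoints of the short edges are periodic under $g_n$, and $\{-1,1\}$ is invariant. So for large $n$ none of these points lies in $Z$.

It follows that $P_n$ converges to a set $P(g)$ of $m+1$ distinct points, and that the short edges stay a definite distance away from the interior points of $P(g)$. In particular $[c,c']$ lies in the interior of the edge $I_\nu$ of $P(g)$. By $(*)$, every $f\in\P^b_\shape$ near $g$ carries $\sigma$ on a set $P(f)$ which depends continuously on $f$, and $P(g_n)=P_n$ for large $n$.

The map $g$ is not constant, since $g(-1)=\shape$ and $g$ has a periodic point in $(-1,1)$. Passing to the limit in the factorization of $g_n'$, we see that $g$ has degree $b+1$ and that its critical points are the limits of those of $g_n$. They are $c$, $c'$ and $b-2$ interior points of $P(g)$.

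\medskip\noindent
{\bf Step 4. The fold does not collapse.}
We show that $c<c'$, so that $g\in\P^b_\shape$. Suppose that $c=c'$. Then $c$ is not periodic under $g$, for otherwise $(*)$ would apply at $c$, whereas both endpoints of $K_n$ are periodic.

Let $W_n$ be the convex hull of $K_n^N$ and $K_n^{(n-1)N}$. We may assume that $W_n\to W$. Let $0\le j<N$. By \eqref{eq:V} and \eqref{eq:order}, the image of $[T^N(x_n),T^{(n-1)N}(x_n)]$ under $T^j$ misses $P\cup\{x_n\}$. So, by induction on $j$, the interval $g_n^j(W_n)$ is the convex hull of $K_n^{N+j}$ and $K_n^{(n-1)N+j}$, and contains no critical point of $g_n$.

A critical point of $g$ in $g^j(W)$ would therefore be an endpoint of $g^j(W)$. One endpoint is $g^{N+j}(c)$, and the other is mapped to $c$ by $g^{N-j+k}$. Neither equals $c$, as $c$ is not periodic. Neither is an interior point of $P(g)$, by Step 3. Hence $Dg^N\ne0$ on $W$. The map $F_n=g_n^N$ is increasing on $W_n$, like $T^N$ on $V$. So for large $n$ the function $\log DF_n$ has a Lipschitz constant $\Lambda$ on $W_n$ which is independent of $n$.

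Let $\Delta_i$ be the interval between the left endpoints of $K_n^{iN}$ and $K_n^{(i+1)N}$. We claim that $|\Delta_1|$ is bounded below. The open gap between $K_n$ and $K_n^N$ contains no critical point of $g_n$. For $0<j<N$ its $j$-th image lies, inductively, in the convex hull of $K_n^j$ and $K_n^{N+j}$, which contains none either, by \eqref{eq:V}. So $F_n$ is monotone on the gap. In the limit, the non-constant polynomial $g^N$ is monotone on the non-degenerate interval $[c,g^N(c)]$. Thus $|\Delta_1|\to|g^{2N}(c)-g^N(c)|>0$.

Now we use Denjoy's distortion argument. The intervals $\Delta_1,\dots,\Delta_{n-2}$ lie in $W_n$, have disjoint interiors, and satisfy $F_n(\Delta_i)=\Delta_{i+1}$. So $\log DF_n^{n-2}$ varies by at most $\Lambda\sum_{i=1}^{n-2}|\Delta_i|\le2\Lambda$ on $\Delta_1$, and
$$
DF_n^{n-2}\le e^{2\Lambda}\,\frac{|\Delta_{n-1}|}{|\Delta_1|}\le C\quad\text{on }\Delta_1\supset K_n^N,
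$$
with $C$ independent of $n$. Following $K_n$ for $nN+k$ steps and using \eqref{eq:M}, we get
$$
|K_n|\le M^{N+k}\,|K_n^{(n-1)N}|\le CM^{N+k}\,|K_n^N|\le CM^{2N+k}\,|K_n|^2 .
$$
This contradicts $|K_n|\to0$. So $g\in\P^b_\shape$, and $g\in L_h$ by (F3).

\subsection{Proofs of Theorems~\ref{thm:pattern} and \ref{thm:nlc}}

\begin{proof}[Proof of Theorem~\ref{thm:pattern}]
The map $g$ is strictly monotone on $[c,c']$, in the same direction as $g_n$ on $K_n$. So $[c,c']$ is a fold of $g$. By Step 3, $g$ has a neighbourhood $U$ in $\P^b_\shape$ in which every $f$ carries $\sigma$ on $P(f)$ and has $[c,c']$ as a fold. Fix $z\in(c,c')$ and define
$$
\theta(f)=\lambda_f(z),\qquad f\in U .
$$
This function is continuous by Lemma~\ref{lem:coord}. By Lemma~\ref{lem:count} it takes countably many values on $L_h\cap U$. It is therefore constant on every connected subset of $L_h\cap U$.

For large $n$ we have $g_n\in U$ and $z\in K_n$, so $\theta(g_n)=\lambda_T(x_n)$ by \eqref{eq:value}. By \eqref{eq:differ} and continuity, $\theta(g)=\lambda_T(q)\ne\theta(g_n)$. Thus the maps $g_n\in L_h$ converge to $g$ from outside the component of $g$ in $L_h\cap U$. So $L_h$ is not locally connected at $g$.
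\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nlc}]
It remains to show that the values $h$ in Theorem~\ref{thm:pattern} are dense in $[0,\log(b-1)]$. Let $S$ be the sawtooth map of $[-1,1]$ with $b-1$ full laps of equal length and $S(-1)=\shape$. For $1<s<b-1$, the map $\frac{s}{b-1}S$ has slope $\pm s$, hence entropy $\log s$ by \eqref{eq:var}. By (F2) it has a periodic orbit $O\subset(-1,1)$ whose linear interpolation has entropy $h\in(0,\log s]$ as close to $\log s$ as we wish.

Adjoin the points $\pm1$ to $O$ and map them as $S$ does. The resulting pattern has entropy $h$, since its outer edges carry none. It has a turning index because $h>0$, so it is periodic. It is monotone on each lap of $S$, in the same direction as $S$, and agrees with $S$ at $\pm1$. So its number of turning indices is at most $b-2$ and has the parity of $b-2$. Repeated use of Lemma~\ref{lem:twist} raises this number to $b-2$ without changing $h$. The periodic point needed at each use is supplied by the construction of $q$ in Step 1.
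\end{proof}

\begin{thebibliography}{99}

\bibitem{ALM} Ll.~Alsed\`a, J.~Llibre and M.~Misiurewicz, \emph{Combinatorial dynamics and entropy in dimension one}, 2nd ed., World Scientific, 2000.

\bibitem{BC} L.~Block and E.~Coven, Approximating entropy of maps of the interval, \emph{Banach Center Publ.} 23 (1989), 237--242.

\bibitem{BMS} A.~Bonifant, J.~Milnor and S.~Sutherland, The W.~Thurston algorithm applied to real polynomial maps, arXiv:2005.07800.

\bibitem{BSi} H.~Bruin and S.~van Strien, On the structure of isentropes of polynomial maps, arXiv:1303.0497 (2013).

\bibitem{BS} H.~Bruin and S.~van Strien, Monotonicity of entropy for real multimodal maps, \emph{J. Amer. Math. Soc.} 28 (2015), 1--61.

\bibitem{EY} A.~Epstein and M.~Yampolsky, Geography of the cubic connectedness locus I: Intertwining surgery, arXiv:math/9608213.

\bibitem{Fr} J.~Franks, Anosov diffeomorphisms, \emph{Proc. Sympos. Pure Math.} 14 (1970), 61--93.

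\bibitem{FT} B.~Friedman and C.~Tresser, Comb structure in hairy boundaries: some transition problems for circle maps, \emph{Phys. Lett. A} 117 (1986), 15--22.

\bibitem{Ga} F.~R.~Gantmacher, \emph{The theory of matrices}, Vol.~2, Chelsea, 1959.

\bibitem{Ko} O.~Kozlovski, On the structure of isentropes of real polynomials, arXiv:1901.06906 (2019).

\bibitem{MS} W.~de Melo and S.~van Strien, \emph{One-dimensional dynamics}, Springer, 1993.

\bibitem{MT} J.~Milnor and W.~Thurston, On iterated maps of the interval, \emph{Lecture Notes in Math.} 1342, Springer, 1988, 465--563.

\bibitem{MTr} J.~Milnor and C.~Tresser, On entropy and monotonicity for real cubic maps, with an appendix by A.~Douady and P.~Sentenac, \emph{Comm. Math. Phys.} 209 (2000), 123--178.

\bibitem{MSz} M.~Misiurewicz and W.~Szlenk, Entropy of piecewise monotone mappings, \emph{Studia Math.} 67 (1980), 45--63.

\bibitem{Pa} W.~Parry, Symbolic dynamics and transformations of the unit interval, \emph{Trans. Amer. Math. Soc.} 122 (1966), 368--378.

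\end{thebibliography}

\end{document}
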